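# A short proof that welfare maximization is envy-free for groups with random utilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manurangsi and Suksompong proved that when $n$ players with random additive utilities form groups of equal size, $Cn\log n$ items suffice for the welfare-maximizing allocation to be envy-free with high probability. Their proof rests on the Berry–Esseen theorem. We give a short, self-contained proof with no normal approximation, weaker hypotheses and a smaller failure probability. It consists of one identity and two moment estimates. In a separate section we treat unequal groups and non-identical distributions, and save a factor of $\log g$ when there are $g$ large groups.

## 1. The theorem

There are $m$ items and $n$ players, and the players are partitioned into $g\ge2$ nonempty groups $G_1,\dots,G_g$. Player $i$ has utility $u_i(j)\in[0,1]$ for item $j$, and $u_i(S)=\sum_{j\in S}u_i(j)$. An *allocation* is a partition $(M_1,\dots,M_g)$ of the items. It is *envy-free* if $u_i(M_a)\ge u_i(M_b)$ for all $a,b$ and all $i\in G_a$.

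Throughout, the $u_i(j)$ are independent random variables, each with variance at least $\sigma^2>0$. In the **symmetric model**, every group has $k$ players, so $n=gk$, and the distribution $\mathcal D_j$ of $u_i(j)$ depends only on the item $j$.

The **greedy rule** gives each item to a group whose members have the largest total utility for it. Ties are broken uniformly and independently at random. This rule maximizes social welfare.

### Previous results

Dickerson, Goldman, Karp, Procaccia and Sandholm [4] showed that for individual players ($k=1$), the greedy allocation is envy-free with high probability once $m\ge Cn\log n$. The main theorem of Manurangsi and Suksompong extends this to groups.

> **Theorem** ([8, Theorem 1]). In the symmetric model with non-atomic $\mathcal D_j$, for every $\sigma>0$ there is a constant $C$ such that, for all sufficiently large $k$, an envy-free allocation exists with high probability whenever $m>Cn\log n$.

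Their proof needs $k$ to be at least of order $\sigma^{-6}$. It shows that the greedy allocation fails to be envy-free with probability at most
$$2n(g-1)\exp\left(-\frac{\sigma^2m}{120000\,n}\right).$$

Later work sharpened and generalized the case of individual players [1, 9], and studied groups that are chosen together with the allocation [6]. Garg, Narayan and Shen [5] gave a truthful-in-expectation mechanism that is envy-free with high probability, and extended it to weighted groups. They work under different hypotheses, and their analysis, based on Kullback–Leibler divergence, concerns a different allocation. To my knowledge, the proof in [8] has remained the simplest proof of the result above.

### What is new

The main contribution is the proof, in Section 2, of the following statement.

> **Theorem 1.** In the symmetric model with $k\ge 1/(2\sigma^2)$, the greedy allocation fails to be envy-free with probability at most
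> $$n(g-1)\exp\left(-\frac{\sigma^2m}{64\,n}\right).$$
> In particular, this probability is at most $n^{-2}$ when $m\ge256\,\sigma^{-2}\,n\ln n$.

This contains the theorem of [8] at full strength, including its error bound. The number of groups is arbitrary, and the distributions may vary with the item. Atoms are now allowed. If there are none, the welfare-maximizing allocation is almost surely unique, so tie-breaking is irrelevant.

Section 4 contains two further results. The proof of Theorem 1 does not use them.

## 2. Proof of Theorem 1

Fix an item and drop its index from the notation. Let $X_a=\sum_{i\in G_a}u_i$, and let $W$ be the index of the group that receives the item. For a player $i\in G_a$ and a group $b\ne a$, define the *margin*
$$Z_{ib}=u_i\,\bigl(\mathbf 1[W=a]-\mathbf 1[W=b]\bigr).$$
Summing $Z_{ib}$ over all items gives $u_i(M_a)-u_i(M_b)$.

Permuting the groups, or the players within a group, preserves both the model and the rule. Hence $W$ is uniform, and all $n(g-1)$ margins of the item have the same mean.

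**Step 1: add up the margins.** We have
$$\sum_{i,b}Z_{ib}=\sum_aX_a\bigl(g\,\mathbf 1[W=a]-1\bigr)=gX_W-\sum_aX_a.\tag{1}$$
Put $Y=X_1-X_2$. The greedy rule ensures that $X_W\ge\max(X_1,X_2)=\frac12(X_1+X_2+|Y|)$. All the $X_a$ have the same mean, so taking expectations in (1) gives $n(g-1)\,\mathbb EZ_{ib}\ge\frac g2\,\mathbb E|Y|$. Therefore
$$\mathbb EZ_{ib}\ge\frac{\mathbb E|Y|}{2n}.$$

**Step 2: a fourth moment.** Pair the players of $G_1$ with those of $G_2$. This writes $Y=d_1+\dots+d_k$, where the $d_r$ are independent, have mean zero and lie in $[-1,1]$. Let $s=\mathbb EY^2$, so that $s\ge2k\sigma^2\ge1$. Since $d_r^4\le d_r^2$,
$$\mathbb EY^4=\sum_r\mathbb Ed_r^4+3\sum_{r\ne r'}\mathbb Ed_r^2\,\mathbb Ed_{r'}^2\le s+3s^2\le4s^2.$$
Hölder's inequality, applied to $Y^2=|Y|^{2/3}|Y|^{4/3}$, gives $s^3\le(\mathbb E|Y|)^2\,\mathbb EY^4$. Thus $\mathbb E|Y|\ge\sqrt s/2\ge\sigma\sqrt{k/2}$, and by Step 1,
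$$\mathbb EZ_{ib}\ge\frac\gamma g,\qquad\text{where }\gamma=\frac{\sigma}{\sqrt{8k}}\le1.$$

**Step 3: an exponential moment.** Since $|Z_{ib}|\le\mathbf 1[W\in\{a,b\}]$, we have $\mathbb EZ_{ib}^2\le2/g$. Take $t=\gamma/4$ and use $e^x\le1+x+x^2$ for $|x|\le1$:
$$\mathbb Ee^{-tZ_{ib}}\le1-\frac{t\gamma}g+\frac{2t^2}g=1-\frac{\gamma^2}{8g}\le e^{-\gamma^2/(8g)}.$$
This holds for every item, and the items are independent, so
$$\Pr[u_i(M_a)<u_i(M_b)]\le\mathbb E\,e^{-t(u_i(M_a)-u_i(M_b))}\le e^{-\gamma^2m/(8g)}.$$
A union bound over the pairs $(i,b)$ gives
$$\Pr[\text{the allocation is not envy-free}]\le n(g-1)\,e^{-\gamma^2m/(8g)}.\tag{2}$$
Finally, $\gamma^2/(8g)=\sigma^2/(64n)$. ∎

**Remark.** The lower bound on $k$ was used only for $s+3s^2\le4s^2$. For every $k\ge1$ we have $s\ge2\sigma^2$, and hence $s+3s^2\le4s^2/\sigma^2$. So Theorem 1 holds for all group sizes if $\sigma^2$ is replaced by $\sigma^4$ in its conclusion.

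## 3. Comparison with the original proof

The greedy rule and the general plan, an advantage in expectation followed by concentration, come from [4] and [8]. The use of symmetry to pass from a player's utility to her group's total also comes from [8]. Step 2 is Littlewood's classical argument for Khintchine's inequality [7], also known as the fourth moment method [2]. Step 3 is the standard argument behind Bernstein's inequality. Both are carried out in full above.

The proof is simpler than the original for two reasons.

1. **It needs no approximation of a distribution.** The proof in [8] writes the expected maximum of $g$ sums as a tail integral. It then approximates their distribution function by the Berry–Esseen theorem and uses numerical bounds on the normal distribution. Here we discard all but two groups. What remains is $\mathbb E|X_1-X_2|$, and two moments suffice to bound it.

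2. **It treats envy as a single random variable.** The proof in [8] estimates a player's values for two bundles separately. It shifts one of them by auxiliary variables, finds a threshold separating them, and applies two Chernoff bounds. Here identity (1) gives the expected difference directly, the means of the $\mathcal D_j$ cancel, and one exponential moment finishes the proof.

Section 2 invokes nothing beyond Hölder's inequality, Markov's inequality and the union bound.

## 4. Unequal groups and fewer items

Manurangsi and Suksompong [8] also treat two groups of unequal sizes when the distributions are symmetric about $1/2$. They ask whether their main theorem extends to unequal groups in general.

Our proof gives a way to approach this question. Step 3 proves (2) for *any* rule that treats the items independently, makes $W$ uniform, and gives every margin a mean of at least $\gamma/g$, where $0<\gamma\le1$. Identity (1) also holds for any rule. We can therefore design a rule whose margins are easy to compute.

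> **Theorem 2.** Suppose that every group has at most $k$ players. The distribution of $u_i(j)$ may depend on both $i$ and $j$. Put
> $$\varepsilon=\min\Bigl\{\sigma^2,\ \sigma\sqrt{\tfrac{\ln g}{2k}}\Bigr\}.$$
> An envy-free allocation exists with probability at least
> $$1-n(g-1)\exp\left(-\frac{\varepsilon^2m}{800\,g}\right).$$
> In the symmetric model, the greedy allocation is envy-free with at least this probability.

Thus $m\ge C(\sigma)\,(g+gk/\ln g)\ln n$ items suffice. For equal groups with $k\ge\ln g$, this improves $O(n\log n)$ to $O(n\log n/\log g)$.

In particular, for equal groups with $n^c\le g\le n/\ln n$ and fixed $c>0$, it suffices to have $O(n)$ items. This is optimal up to the constant. Indeed, [8, Theorem 3] shows that in the non-atomic symmetric model with $1\le m<n$, an envy-free allocation exists with probability at most $g^{m-n}$.

**Proof.** Fix an item and put $y_i=\varepsilon(u_i-\mathbb Eu_i)/\operatorname{Var}u_i$. Then
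$$|y_i|\le1,\qquad\mathbb Ey_i=0,\qquad\mathbb E[u_iy_i]=\varepsilon,\qquad\mathbb Ey_i^2\le\frac{\ln g}{2k}.$$

*Each group computes a probability.* Number the members of $G_a$ as $1,\dots,\ell$, where $\ell\le k$, and set
$$f_0=\frac1g,\qquad f_r=f_{r-1}+y_r\,f_{r-1}(1-f_{r-1}),\qquad F_a=f_\ell.$$
This is the linear-tilt update familiar from stochastic localization [3], although we need no result from that theory.

Since $f(1-f)\le\min(f,1-f)$ on $[0,1]$, every $f_r$ lies in $[0,1]$. Since $y_r$ has mean zero and is independent of $u_1,\dots,u_{r-1}$, the sequence $(f_r)$ is a martingale with mean $1/g$, and
$$\mathbb Ef_r^2=\mathbb Ef_{r-1}^2+\mathbb Ey_r^2\;\mathbb E\bigl[f_{r-1}^2(1-f_{r-1})^2\bigr]\le\Bigl(1+\frac{\ln g}{2k}\Bigr)\mathbb Ef_{r-1}^2.$$
Hence $\mathbb Ef_r^2\le g^{-2}e^{(\ln g)/2}=g^{-3/2}$ for all $r\le\ell$.

The increments before step $r$ are independent of $u_r$, and those after step $r$ have conditional mean zero given $u_r$. So only step $r$ contributes to the covariance of $u_r$ and $F_a$:
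$$\operatorname{Cov}(u_r,F_a)=\varepsilon\,\mathbb E[f_{r-1}(1-f_{r-1})]\ge\varepsilon\,(g^{-1}-g^{-3/2})\ge(1-2^{-1/2})\,\frac\varepsilon g.$$

*The rule.* Using its own coin, each group $a$ claims the item with probability $F_a$. If exactly one group claims the item, that group receives it. Otherwise the item goes to a uniformly random group.

The claim indicators $I_1,\dots,I_g$ are independent and each has mean $1/g$, so $W$ is uniform. The uniform fallback contributes nothing to an expected margin, an observation also used in [5]. For $i\in G_a$ and $b\ne a$, independence between groups therefore gives
$$
\begin{aligned}
\mathbb EZ_{ib}&=\mathbb E\Bigl[u_i\bigl(I_a(1-I_b)-I_b(1-I_a)\bigr)\prod_{h\ne a,b}(1-I_h)\Bigr]\\
&=(1-1/g)^{g-2}\;\mathbb E[u_i(I_a-I_b)]\\
&=(1-1/g)^{g-2}\operatorname{Cov}(u_i,F_a)\\
&\ge\frac{1-2^{-1/2}}{e}\cdot\frac\varepsilon g\ \ge\ \frac{\varepsilon}{10g}.
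\end{aligned}
$$
Now (2) with $\gamma=\varepsilon/10$ proves the first assertion.

*The greedy rule.* By (1), the greedy rule maximizes the sum of all margins for every outcome of the utilities. Its average expected margin is therefore at least that of the rule above, which is at least $\varepsilon/(10g)$. In the symmetric model its expected margins are all equal and its $W$ is uniform, so (2) applies with the same $\gamma$. ∎

For unequal groups, $gk$ can be much larger than $n$. The next example shows that the bound $Cn\log n$ is then false in general.

> **Proposition 3.** Take two groups of $k$ players and $k$ groups of one player, so that $n=3k$ and $g=k+2$. Let all utilities be uniform on $[1/2,1]$. If
> $$1\le m\le\frac{gk}{4\ln(eg/2)},$$
> then an envy-free allocation exists with probability at most $(e/4)^k$.

In this example $\Omega(n^2/\log n)$ items are necessary, while Theorem 2 shows that $O(n^2)$ suffice.

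**Proof.** Some bundle has at most $m/g$ items, and all utilities lie in $[1/2,1]$. So in an envy-free allocation every bundle is nonempty and has at most $\alpha m$ items, where $\alpha=2/g<1$. The number of sets of at most $\alpha m$ items is
$$\sum_{r\le\alpha m}\binom mr\le\alpha^{-\alpha m}(1+\alpha)^m\le(e/\alpha)^{\alpha m}.$$
There are thus at most $(eg/2)^{4m/g}\le e^k$ candidates for the pair $(M_1,M_2)$ of bundles given to the two large groups.

Fix a pair of disjoint nonempty bundles, and let $p$ be the probability that a player prefers $M_1$ to $M_2$. Ties have probability zero. The probability that all $2k$ members of the large groups prefer their own bundle in this pair is $p^k(1-p)^k\le4^{-k}$. A union bound over the candidates finishes the proof. ∎

## References

1. Y. Bai and P. Gölz. Envy-free and Pareto-optimal allocations for agents with asymmetric random valuations. *IJCAI*, 2022. arXiv:2109.08971.
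2. B. Berger. The fourth moment method. *SIAM Journal on Computing* 26 (1997), 1188–1207.
3. Y. Chen and R. Eldan. Localization schemes: a framework for proving mixing bounds for Markov chains. *FOCS*, 2022.
4. J. P. Dickerson, J. Goldman, J. Karp, A. D. Procaccia and T. Sandholm. The computational rise and fall of fairness. *AAAI*, 2014.
5. J. Garg, V. V. Narayan and Y. E. Shen. Designing truthful mechanisms for asymptotic fair division. *AAAI*, 2026. arXiv:2512.10892.
6. P. Gölz, A. Igarashi, P. Manurangsi and W. Suksompong. Fair allocation of indivisible goods with variable groups. *AAAI*, 2026. arXiv:2511.06218.
7. J. E. Littlewood. On bounded bilinear forms in an infinite number of variables. *Quarterly Journal of Mathematics* 1 (1930), 164–174.
8. P. Manurangsi and W. Suksompong. Asymptotic existence of fair divisions for groups. *Mathematical Social Sciences* 89 (2017), 100–108. arXiv:1706.08219.
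9. P. Manurangsi and W. Suksompong. Closing gaps in asymptotic fair division. *SIAM Journal on Discrete Mathematics* 35 (2021). arXiv:2004.05563.
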